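\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Wd}{\mathsf W}
\newcommand{\cE}{\mathcal E}
\newcommand{\bF}{\bar F}
\newcommand{\bG}{\mathbb G}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\let\eps\varepsilon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\setlist[enumerate]{label=\normalfont(\Roman*)}

\title[The mean-field error in volatility-stabilized markets]{The exact order of the mean-field error in volatility-stabilized markets with common noise}
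\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cuchiero and Huber proved that the empirical measure of a volatility-stabilized market with common noise converges to the solution of a degenerate, non-linear SPDE. We determine the error of this approximation up to constant factors, in the Wasserstein-1 distance, for every initial configuration and without their moment and positivity assumptions. The dynamics of $N$ companies add to the initial error an explicit term whose order ranges from $N^{-1/2}$ to $N^{-1/3}$, and both extremes occur. For positive drift we also find the exact dependence on the horizon $T$: the SPDE tracks the capitalizations as long as $T=o(N)$, and the capital distribution curve as long as $\log T=o(N)$. Finally, we prove a functional central limit theorem under the optimal tail condition. The proofs start from an explicit solution of both the particle system and the SPDE.
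\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{capital distribution curve} of an equity market shows each company's share of the total capitalization as a function of its rank. Its shape has changed little over many decades, and \emph{stochastic portfolio theory} \cite{F} studies models that account for this. Among the most tractable ones are the \emph{volatility-stabilized markets} of Fernholz and Karatzas \cite{FK}, to which Cuchiero and Huber \cite{CH} added a noise common to all companies. With time slowed down by the number $N$ of companies, their model reads
\begin{equation}\label{eq:X}
\dd X_i=\beta Z_N\dd t+\sqrt{\alpha X_iZ_N}\dd W^i+\gamma_NX_i\dd W^0,\qquad
Z_N=\frac1N\sum_{j=1}^NX_j,\quad \gamma_N=\sqrt{1-\frac\alpha N},
\end{equation}
for independent Brownian motions $W^0,\dots,W^N$. Their main result \cite[Theorem 5]{CH} identifies the limit of the empirical measures $\rho^N_t=\frac1N\sum_i\delta_{X_i(t)}$ as the unique solution of
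\begin{equation}\label{eq:SPDE}
\dd\rho_t=\Big(m(\rho_t)\Big(\frac\alpha2\partial_x^2(x\rho_t)-\beta\partial_x\rho_t\Big)+\frac12\partial_x^2(x^2\rho_t)\Big)\dd t-\partial_x(x\rho_t)\dd W^0_t,
\end{equation}
where $m(\rho_t)$ is the mean of $\rho_t$. The theorem is stated on a fixed time interval, for $\beta\ge\alpha/2$ and for strictly positive initial values with bounded moments of some order $1+\zeta>1$. It is proved by compactness and gives no rate.

Our aim is to find out how large the error is. We prove matching upper and lower bounds for every $N$ and every initial configuration (Theorem~\ref{thm:main}). Assuming no higher moments matters here, since capitalizations are heavy-tailed and the tails turn out to determine the rate. The stability of the curves is a long-run phenomenon, so we also determine how the error depends on the horizon (Theorem~\ref{thm:long}). We then identify the fluctuations (Theorem~\ref{thm:clt}).

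Apart from \cite{CH}, the closest work is that of Shkolnikov \cite{S}. He proved the law of large numbers without common noise, and expressed the limit through a time-changed squared Bessel process. The corresponding representation of the finite system is due to \cite{FK}, and the market weights were analyzed by Pal \cite{P}. Conditional polynomial McKean--Vlasov equations have since been studied in \cite{CM}. Rates and Gaussian fluctuations for rank-based markets were obtained by Kolli and Shkolnikov \cite{KS}, and fluctuations for other systems with common noise are treated in \cite{KX,N}. We know of no earlier rate or fluctuation theorem for \eqref{eq:X}, with or without common noise. At time zero and for i.i.d.\ data, our statements reduce to those of Bobkov and Ledoux \cite{BL} and del Barrio, Gin\'e and Matr\'an \cite{BGM}.

In \cite{CH} it is observed that the market weights do not feel the common noise, but the Bessel representation is regarded as no longer available. We show that it survives. The common noise generates a flow of dilations, and conjugating with this flow, a standard device \cite{K}, reduces \eqref{eq:X} to independent squared Bessel processes run with one random clock. The main work is then to estimate their empirical measure sharply, uniformly in time and for arbitrary starting points, and to control the effect of the clock.

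\subsection{Notation}
\begin{itemize}
\item $M_1$ is the set of probability measures $\mu$ on $\R_+=[0,\infty)$ with finite mean $m(\mu)$. We write $\bF_\mu(y)=\mu((y,\infty))$ and $L^1=L^1(\R_+)$, and equip $M_1$ with the Wasserstein-1 distance $\Wd(\mu,\nu)=\|\bF_\mu-\bF_\nu\|_{L^1}$.
\item $c\odot\mu$ is the image of $\mu$ under $x\mapsto cx$, and $\widehat\mu=m(\mu)^{-1}\odot\mu$ if $m(\mu)>0$. We freely use
\[
\Wd(c\odot\mu,c\odot\nu)=c\,\Wd(\mu,\nu),\quad \Wd(c\odot\mu,c'\odot\mu)=|c-c'|m(\mu),\quad |m(\mu)-m(\nu)|\le\Wd(\mu,\nu).
\]
Inserting $m(\nu)^{-1}\odot\mu$ between $\widehat\mu$ and $\widehat\nu$ gives
\begin{equation}\label{eq:hat}
\Wd(\widehat\mu,\widehat\nu)\le 2\,\Wd(\mu,\nu)/m(\nu).
\end{equation}
\item $(P_s)_{s\ge0}$ is the transition semigroup of the \emph{square-root process}
\begin{equation}\label{eq:R}
\dd R(s)=\beta\dd s+\sqrt{\alpha R(s)}\dd B_s.
\end{equation}
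For $\alpha>0$, the process $4R/\alpha$ is a squared Bessel process of dimension $4\beta/\alpha$.
\item We put $\cE_t=\exp(W^0_t-t/2)$, $a(t)=\int_0^te^{\beta r}\dd r$ and $I_k=[k^2,(k+1)^2)$ for integers $k\ge0$.
\item $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. Positive constants $c,C$ may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$.
\end{itemize}

\subsection{Main results}
The following is in force throughout.

\begin{assumption}\label{ass}
We have $\alpha,\beta\ge0$ and $N\ge\alpha$. The process $X$ is any $\R_+^N$-valued weak solution of \eqref{eq:X}, and $\lambda\in M_1$ is deterministic. We write $z=Z_N(0)$.
\end{assumption}

Such solutions exist, see \cite[Section 2.1]{CH}. We use the solution concept of \cite[Definition 4]{CH}, without an integrability condition on $\rho_0$.

\begin{definition}
A solution of \eqref{eq:SPDE} is a continuous adapted $M_1$-valued process $\rho$ such that, for every Schwartz function $\varphi$ with $\varphi(0)=0$,
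\begin{equation}\label{eq:weak}
\dd\langle\rho_t,\varphi\rangle=\Big(m(\rho_t)\big\langle\rho_t,\beta\varphi'+\tfrac\alpha2x\varphi''\big\rangle+\tfrac12\langle\rho_t,x^2\varphi''\rangle\Big)\dd t+\langle\rho_t,x\varphi'\rangle\dd W^0_t.
\end{equation}
\end{definition}

\begin{proposition}\label{prop:spde}
For every $\mathcal F_0$-measurable $\rho_0$ with values in $M_1$, equation \eqref{eq:SPDE} has exactly one solution, namely
\begin{equation}\label{eq:formula}
\rho_t=\cE_t\odot\big(\rho_0P_{m(\rho_0)a(t)}\big).
\end{equation}
Any two solutions satisfy
\begin{equation}\label{eq:stab}
\Wd(\rho_t,\rho'_t)\le3e^{\beta t}\cE_t\,\Wd(\rho_0,\rho_0').
\end{equation}
\end{proposition}

By \eqref{eq:mix} below, $\rho_t$ has a density on all of $\R_+$ whenever $\alpha$, $\beta$, $t$ and $m(\rho_0)$ are positive. In particular it has no mass at $0$, a point left open in \cite[Remark 6]{CH}.

From now on, $\rho$ denotes the solution with $\rho_0=\lambda$ driven by the same $W^0$ as $X$, and
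\[
\Delta^N_T=\sup_{t\le T}\Wd(\rho^N_t,\rho_t).
\]
For $x\in\R_+^N$ with average $z>0$ we define
\begin{equation}\label{eq:Gamma}
\Gamma_N(x)=\frac zN\sum_{k\ge0}(k+1)\sqrt{n_k},\qquad n_k=\#\{i: x_i/z\in I_k\},
\end{equation}
and we set $\Gamma_N(0)=0$. In one unit of time a company in block $k$ moves by about $(k+1)z$, and the $n_k$ companies of that block produce a counting error of about $\sqrt{n_k}$. Our main result says that this and the initial error account for everything.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\beta\ge0$, $T>0$ and $1\le p<\infty$. There are constants $c,C$, depending only on $\alpha,\beta,T,p$, such that for every $N\ge\alpha$, every deterministic $X(0)=x\in\R_+^N$ and every $\lambda\in M_1$,
\[
c\big(\Wd(\rho^N_0,\lambda)+\Gamma_N(x)\big)\le\E\Delta^N_T\le\|\Delta^N_T\|_p\le C\big(\Wd(\rho^N_0,\lambda)+\Gamma_N(x)\big).
\]
\end{theorem}

Random initial values are covered by conditioning on $X(0)$. If $\alpha=0$, then $\rho^N$ itself solves \eqref{eq:SPDE}, so by \eqref{eq:stab} the theorem holds with $\Gamma_N$ deleted.

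\begin{corollary}\label{cor}
Let $T>0$ and $1\le p<\infty$. In {\rm(II)} and {\rm(III)} let $\alpha>0$.
\begin{enumerate}
\item We have $\Delta^N_T\to0$ in probability if and only if $\Wd(\rho_0^N,\lambda)\to0$ in probability. The same equivalence holds in $L^p$. If all systems are driven by the same $W^0$, it also holds almost surely.
\item For every deterministic $x$,
\[
\|\Delta^N_T\|_p\le C\big(\Wd(\rho^N_0,\lambda)+zN^{-1/3}\big).
\]
If $\frac1N\sum_i(x_i/z)^q\le L$ for some $q\ge1$, $q\ne\frac32$, then $N^{-1/3}$ can be replaced by $C_{q,L}N^{-r(q)}$, where $r(q)=\min\{\frac12,\frac{2q-1}{2q+1}\}$. None of these exponents can be improved uniformly in $x$, even for $\lambda=\rho_0^N$.
\item If $X_1(0),\dots,X_N(0)$ are i.i.d.\ with law $\lambda$, then
\[
\E\Delta^N_T\asymp\int_0^\infty\min\Big\{\bF_\lambda(y),\sqrt{\bF_\lambda(y)/N}\Big\}\dd y,
\]
with constants depending only on $\alpha,\beta,T$. Hence $\E\Delta^N_T=O(N^{-1/2})$ if and only if $\int_0^\infty\bF_\lambda^{1/2}\dd y<\infty$.
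\end{enumerate}
\end{corollary}

Part (I), together with Proposition~\ref{prop:spde}, contains \cite[Theorem 5]{CH}. For a Pareto tail of index $\iota\in(1,2)$, part (III) gives the exact rate $N^{-(1-1/\iota)}$.

We turn to the capital distribution curves. Let $\pi^N_t=\widehat{\rho^N_t}$ and $\pi_t=\widehat{\rho_t}$. Thus $\pi^N_t$ is the empirical measure of the market weights multiplied by $N$. Since $\Wd$ is also the $L^1$ distance between quantile functions, $\Wd(\pi^N_t,\pi_t)$ is the $L^1$ distance between the rescaled curve of the finite market and its limit. By \eqref{eq:formula}, $\pi_t$ is deterministic.

\begin{theorem}\label{thm:long}
Let $\alpha,\beta>0$. There is an $N_0$ such that the following holds for all $N\ge N_0$, all deterministic $x\neq0$ and all $\lambda\ne\delta_0$, with $w=\Wd(\pi^N_0,\pi_0)$. The number $N_0$ and all constants depend only on $\alpha,\beta$.
\begin{enumerate}
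\item For all $T\ge2$,
\[
\E\sup_{t\le T}\Wd(\pi^N_t,\pi_t)\asymp w+\Gamma_N(x/z)+\min\Big\{1,\sqrt{\tfrac{\log T}{N}}\Big\}.
\]
\item For all $t\ge0$,
\[
\E\,\Wd(\pi^N_t,\pi_t)\le e^{-\beta t}w+C\big(e^{-\beta t/2}\,\Gamma_N(x/z)+N^{-1/2}\big).
\]
\item If $z=m(\lambda)$ and $2\le T\le N$, then
\[
\E\sup_{t\le T}\frac{\Wd(\rho^N_t,\rho_t)}{m(\rho_t)}\asymp w+\Gamma_N(x/z)+\sqrt{\tfrac TN}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
The condition $\beta>0$ is needed for {\rm(I)} and {\rm(II)}. If $\beta=0$, then $\pi_t=\pi_0P_t$ has mean one and tends weakly to $\delta_0$, while $\pi^N_t$ has mean one and lives on $[0,N]$. So $\Wd(\pi^N_t,\pi_t)\ge2-2\int_0^N\bF_{\pi_t}\dd y\to2$ as $t\to\infty$, for every $N$.
\end{remark}

Our last result describes the error in distribution. Let $R$ solve \eqref{eq:R} with initial law $\lambda$, and put $\nu_s=\lambda P_s$ and $A_t=m(\lambda)a(t)$. Let $\bG$ be a centered Gaussian process with continuous paths in $L^1$, independent of $W^0$, whose covariance kernel is
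\[
\operatorname{Cov}\big(\one_{\{R(s)>y\}},\one_{\{R(s')>y'\}}\big).
\]
Its existence is part of the theorem. Define $\Xi_0=\bG_0$ and, for $t>0$,
\[
\Xi_t=\bG_{A_t}+\eta_t\,\partial_s\bF_{\nu_s}\big|_{s=A_t},\qquad
\eta_t=\int_0^te^{\beta(t-r)}\int_0^\infty\bG_{A_r}(y)\dd y\dd r.
\]

\begin{theorem}\label{thm:clt}
Let $\alpha>0$, and let the $X_i(0)$ be i.i.d.\ with law $\lambda\neq\delta_0$ satisfying $\int_0^\infty\bF_\lambda^{1/2}\dd y<\infty$. Then, jointly with $W^0$,
\[
\Big(\sqrt N\big(\bF_{\rho^N_t}-\bF_{\rho_t}\big)\Big)_{t\le T}\Longrightarrow\big(\Xi_t(\,\cdot\,/\cE_t)\big)_{t\le T}\qquad\text{in }C([0,T];L^1).
\]
In particular, $\sqrt N\Delta^N_T$ converges in law to $\sup_{t\le T}\cE_t\|\Xi_t\|_{L^1}$.
\end{theorem}

The tail condition is necessary for this convergence already at $t=0$, by \cite[Theorem 2.1]{BGM}.

\subsection{Structure of the paper}
Section~\ref{sec:spde} solves the SPDE. Section~\ref{sec:main} decouples the particle system and proves Theorem~\ref{thm:main} and Corollary~\ref{cor}. Sections~\ref{sec:long} and~\ref{sec:clt} treat long horizons and fluctuations. The Appendix contains a maximal inequality and a concentration inequality for independent square-root processes.

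\section{Solution of the SPDE / Proof of Proposition \ref{prop:spde}}\label{sec:spde}

\subsection{The square-root process}
We recall the following facts from \cite[Section XI.1]{RY}. Equation \eqref{eq:R} has a pathwise unique strong solution, which is increasing in its initial value. Its Laplace transform is
\begin{equation}\label{eq:laplace}
\int e^{-\theta y}P_s(x,\mathrm dy)=\exp\Big(-x\psi(s,\theta)-\beta\int_0^s\psi(r,\theta)\dd r\Big),\qquad\psi(s,\theta)=\frac{\theta}{1+\alpha s\theta/2}.
\end{equation}
For $\alpha,s>0$, put $b=\alpha s/2$ and $\kappa=2\beta/\alpha$. Comparing Laplace transforms gives
\begin{equation}\label{eq:mix}
P_s(x,\cdot)=\sum_{n\ge0}p_n(x/b)\;b\odot\mathsf g_{\kappa+n},\qquad p_n(u)=e^{-u}\frac{u^n}{n!},
\end{equation}
where $\mathsf g_r$ is the gamma law with shape $r$ and scale one, and $\mathsf g_0=\delta_0$. In particular, \eqref{eq:laplace} holds for all real $\theta$ with $1+\alpha s\theta/2>0$.

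\begin{lemma}\label{lem:P}
Let $\mu,\nu\in M_1$, $c>0$ and $0<s\le s'$.
\begin{enumerate}
\item We have $m(\mu P_s)=m(\mu)+\beta s$ and $c\odot(\mu P_s)=(c\odot\mu)P_{cs}$.
\item We have $\Wd(\mu P_s,\nu P_s)\le\Wd(\mu,\nu)$.
\item We have $\Wd(\mu P_s,\mu P_{s'})\le(s'/s-1)(2m(\mu)+\beta s)$. If $m(\mu)=1$, then also
\[
\Wd\big(\widehat{\mu P_s},\widehat{\mu P_{s'}}\big)\le\frac{2(s'/s-1)}{1+\beta s'}.
\]
\item If $R(0)=x$ and $r,r'\in[0,S]$, then $\|R(r)-R(r')\|_p\le C_{\alpha,\beta,p}\sqrt{(x+S)|r-r'|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (I) follows from \eqref{eq:laplace}. By monotonicity and (I), we have $\Wd(\delta_xP_s,\delta_yP_s)=|x-y|$. Integrating against an optimal coupling gives (II).

For (III), take $c=s'/s$. By (I) and (II),
\[
\Wd\big(c\odot(\mu P_s),\mu P_{s'}\big)=\Wd\big((c\odot\mu)P_{s'},\mu P_{s'}\big)\le(c-1)m(\mu).
\]
The first claim follows because $\Wd(\mu P_s,c\odot(\mu P_s))=(c-1)(m(\mu)+\beta s)$. The second follows from \eqref{eq:hat}.

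Taking $\theta=-1/((1+\alpha)(x+S))$ in \eqref{eq:laplace} shows that $\|R(r)\|_p\le C(x+S)$ for $r\le S$. Now (IV) follows from the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{Existence and stability}
Write $A_t=m(\rho_0)a(t)$ and define $\rho$ by \eqref{eq:formula}. This process is adapted, and it is continuous by Lemma~\ref{lem:P}(IV). Its mean is $m(\rho_0)e^{\beta t}\cE_t=\dot A_t\cE_t$. For a Schwartz function $\varphi$, the function $g(t,u)=\langle\rho_0P_{A_t},\varphi(u\,\cdot)\rangle$ is of class $C^{1,2}$ for $u>0$. At $u=\cE_t$ it satisfies
\[
\partial_tg=\dot A_t\cE_t\big\langle\rho_t,\beta\varphi'+\tfrac\alpha2x\varphi''\big\rangle,\qquad u\partial_ug=\langle\rho_t,x\varphi'\rangle,\qquad u^2\partial_u^2g=\langle\rho_t,x^2\varphi''\rangle.
\]
It\^o's formula for $g(t,\cE_t)$ is therefore \eqref{eq:weak}.

For \eqref{eq:stab}, let $m=m(\rho_0)\le m'=m(\rho'_0)$. By Lemma~\ref{lem:P}(II) and (III),
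\[
\Wd\big(\rho_0P_{ma(t)},\rho_0'P_{m'a(t)}\big)\le\Wd(\rho_0,\rho_0')+(m'-m)(2+\beta a(t))\le(2+e^{\beta t})\Wd(\rho_0,\rho_0').
\]
If $m=0$, then $\rho_0=\delta_0$ and the same bound follows from Lemma~\ref{lem:P}(I).

\subsection{Uniqueness}
Let $\rho$ be any solution. We first show that \eqref{eq:weak} holds for $\varphi(x)=x$ and for $\varphi(x)=e^{-\theta x}$ with $\theta>0$. Choose $\chi\in C_c^\infty(\R)$ equal to one near $0$, and test with $\varphi_n=(\varphi-\varphi(0))\chi(\cdot/n)$. On $\R_+$, the functions $\varphi_n$, $(1+x)\varphi_n'$ and $(x+x^2)\varphi_n''$ converge pointwise and are bounded by $C(1+x)$. Since $m(\rho_t)$ is continuous in $t$ and $\langle\rho_t,1\rangle=1$, dominated convergence for ordinary and stochastic integrals gives the claim.

The choice $\varphi(x)=x$ gives $\mathrm dm(\rho_t)=m(\rho_t)(\beta\dd t+\mathrm dW^0_t)$, so that $m(\rho_t)=\dot A_t\cE_t$. The Laplace transform $L_t(\theta)=\langle\rho_t,e^{-\theta x}\rangle$ satisfies
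\[
\dd L_t=\Big(-m(\rho_t)\big(\beta\theta L_t+\tfrac\alpha2\theta^2L_t'\big)+\tfrac12\theta^2L_t''\Big)\dd t+\theta L_t'\dd W^0_t,
\]
where primes denote derivatives in $\theta$. All these derivatives are jointly continuous on $\R_+\times(0,\infty)$. Hence the It\^o--Wentzell formula \cite[Theorem 3.3.1]{K} applies. It says that for a positive continuous semimartingale $\Theta$, the differential of $L_t(\Theta_t)$ is the right-hand side above, evaluated at $\Theta_t$, plus
\[
L_t'\dd\Theta_t+\tfrac12L_t''\dd\langle\Theta\rangle_t+(L_t'+\Theta_tL_t'')\dd\langle\Theta,W^0\rangle_t.
\]
Fix $T,\theta>0$ and take $\Theta_t=\psi(A_T-A_t,\theta)/\cE_t$, which is adapted. As $\partial_s\psi=-\frac\alpha2\psi^2$,
\[
\dd\Theta_t=\big(\Theta_t+\tfrac\alpha2m(\rho_t)\Theta_t^2\big)\dd t-\Theta_t\dd W^0_t.
\]
All terms containing $L'$ or $L''$ cancel, and we are left with
\[
\dd\big(L_t(\Theta_t)\big)=-\beta\dot A_t\,\psi(A_T-A_t,\theta)\,L_t(\Theta_t)\dd t.
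\]
Therefore, almost surely,
\[
L_T(\theta/\cE_T)=L_0(\psi(A_T,\theta))\exp\Big(-\beta\int_0^{A_T}\psi(r,\theta)\dd r\Big).
\]
By \eqref{eq:laplace}, the right-hand side is the Laplace transform of $\rho_0P_{A_T}$. Letting $\theta$ and $T$ run through the positive rationals and using continuity, we obtain \eqref{eq:formula}. \qed

\section{The order of the error / Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The finite-dimensional system}
Put $\cE^N_t=\exp(\gamma_NW^0_t-\gamma_N^2t/2)$. Once this factor is removed, the next lemma is the time change of \cite{FK}.

\begin{lemma}\label{lem:dec}
On an extension of the probability space there are square-root processes $R_1,\dots,R_N$ with $R_i(0)=X_i(0)$, independent given $X(0)$, such that
\begin{equation}\label{eq:dec}
X_i(t)=\cE^N_tR_i(A^N_t),\qquad A^N_t=z\int_0^te^{\beta r+\xi_r}\dd r,\qquad\xi_t=\sqrt{\frac\alpha N}B_t-\frac{\alpha t}{2N}.
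\end{equation}
Here $B$ is a Brownian motion independent of $W^0$, and $\dot A^N_t=\frac1N\sum_iR_i(A^N_t)$. Moreover, $(R_1,\dots,R_N,A^N)$ is independent of $W^0$.
\end{lemma}

\begin{proof}
We condition on $X(0)$. Let $\widetilde X_i=X_i/\cE^N$ and $\widetilde Z=Z_N/\cE^N$. By It\^o's formula,
\begin{equation}\label{eq:tilde}
\dd\widetilde X_i=\beta\widetilde Z\dd t+\sqrt{\alpha\widetilde X_i\widetilde Z}\dd W^i,\qquad\dd\widetilde Z=\beta\widetilde Z\dd t+\sqrt{\alpha/N}\,\widetilde Z\dd B,
\end{equation}
where $\mathrm dB=\sum_i(\widetilde X_i/(N\widetilde Z))^{1/2}\dd W^i$ on $\{\widetilde Z>0\}$ and $\mathrm dB=\mathrm dW^1$ otherwise. By L\'evy's theorem, $(B,W^0)$ is a planar Brownian motion. Hence $\widetilde Z_t=ze^{\beta t+\xi_t}$. If $z=0$ there is nothing more to prove, so let $z>0$.

The local martingales $\int_0^t\widetilde Z^{1/2}\dd W^i$ are orthogonal to each other and to $W^0$, and they all have the bracket $A^N_t=\int_0^t\widetilde Z_r\dd r$. By Knight's theorem \cite[Theorems V.1.9, V.1.10]{RY}, they equal $B^i(A^N_t)$ for Brownian motions $B^i$ such that $W^0,B^1,\dots,B^N$ are independent. Let $R_i$ be the strong solution of \eqref{eq:R} driven by $B^i$ and started at $X_i(0)$, and let $\tau$ be the inverse of $A^N$. On $[0,A^N_\infty)$ the process $\widetilde X_i\circ\tau$ solves the same equation, so it equals $R_i$ by pathwise uniqueness. Finally, $\tau_s=\int_0^s(\frac1N\sum_iR_i(r))^{-1}\dd r$, so $A^N$ is a functional of $R_1,\dots,R_N$.
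\end{proof}

Let $K_t=\sup_{r\le t}|\xi_r|$. Then
\begin{equation}\label{eq:clock}
e^{-K_t}za(t)\le A^N_t\le e^{K_t}za(t).
\end{equation}
Gaussian bounds for the running maximum of $B$, together with $e^K-1\le Ke^K$, give
\begin{equation}\label{eq:K}
\|K_t\|_p\le C\big(\sqrt{t/N}+t/N\big),\qquad\|e^{K_t}-1\|_p\le C\sqrt{t/N}\,e^{Ct/N},
\end{equation}
with $C=C_{\alpha,p}$. Next we record the properties of $\Gamma_N$.

\begin{lemma}\label{lem:Gamma}
For every $x\in\R_+^N$,
\[
zN^{-1/2}\le\Gamma_N(x)\le4zN^{-1/3},\qquad\Gamma_N(x)\le3\int_0^\infty\sqrt{\bF_{\rho^N_0}(y)/N}\dd y.
\]
Under the moment bound of Corollary~\ref{cor}{\rm(II)}, we have $\Gamma_N(x)\le C_{q,L}\,zN^{-r(q)}$.
\end{lemma}

\begin{proof}
By homogeneity, let $z=1$. The lower bound follows from $\sum_k\sqrt{n_k}\ge\sqrt N$.

Put $Q=\sum_k(k+1)^{2q}n_k$. Since $(k+1)^2\le2(1+x_i)$ for $x_i\in I_k$, we have $Q\le C_{q,L}N$, and $Q\le4N$ if $q=1$. If exactly $J$ blocks are occupied, then $J^{2q+1}\le(2q+1)Q$. By the Cauchy--Schwarz inequality,
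\[
\Gamma_N(x)\le\frac{\sqrt Q}N\Big(\sum_{j=1}^Jj^{2-2q}\Big)^{1/2}.
\]
The sum is $O(J^{3-2q})$ for $q<\frac32$ and bounded for $q>\frac32$. This gives the exponent $r(q)$. For $q=1$ it gives the constant $2\cdot12^{1/6}<4$.

For $k\ge1$ we have $k+1\le2|I_{k-1}|$, and $n_k/N\le\bF_{\rho_0^N}$ on $I_{k-1}$. The term $k=0$ in \eqref{eq:Gamma} is at most $N^{-1/2}=N^{-1/2}\int\bF_{\rho^N_0}\dd y$. Together these prove the integral bound.
\end{proof}

\subsection{Reduction to independent particles}\label{sec:red}
In the rest of this section, constants depend only on $\alpha,\beta,T,p$. By \eqref{eq:stab}, replacing $\lambda$ by $\rho^N_0$ changes $\Delta^N_T$ by at most $C\,\Wd(\rho_0^N,\lambda)$ in $L^p$. Also, $\Delta^N_T\ge\Wd(\rho^N_0,\lambda)$. It therefore suffices to prove Theorem~\ref{thm:main} for $\lambda=\rho^N_0$. The case $z=0$ is then trivial, and by homogeneity we may assume
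\begin{equation}\label{eq:norm}
\lambda=\rho^N_0,\qquad z=1.
\end{equation}
Write $\Gamma=\Gamma_N(x)$ and
\[
\nu^N_s=\frac1N\sum_i\delta_{R_i(s)},\qquad\nu_s=\lambda P_s,\qquad G(s)=\Wd(\nu^N_s,\nu_s),\qquad G^*(S)=\sup_{s\le S}G(s).
\]
Since $\nu_s=\E\nu^N_s$, Lemma~\ref{lem:max} and Lemma~\ref{lem:Gamma} give
\begin{equation}\label{eq:Gstar}
\|G^*(S)\|_p\le C\big(SN^{-1/2}+\sqrt S\,\Gamma\big)\le2CS\,\Gamma,\qquad S\ge1,
\end{equation}
with $C=C_{\alpha,\beta,p}$.

We have $\rho^N_t=\cE^N_t\odot\nu^N_{A^N_t}$ and $\rho_t=\cE_t\odot\nu_{a(t)}$. Put $d_t=\Wd(\nu^N_{A^N_t},\nu_{a(t)})$. Then
\begin{equation}\label{eq:dil}
\big|\Wd(\rho^N_t,\rho_t)-\cE_td_t\big|\le|\cE^N_t-\cE_t|e^{\beta t+\xi_t},\qquad\Big\|\sup_{t\le T}|\cE^N_t-\cE_t|e^{\beta t+\xi_t}\Big\|_p\le\frac CN,
\end{equation}
because $0\le1-\gamma_N\le\alpha/N$. By \eqref{eq:clock} and Lemma~\ref{lem:P}(III),
\begin{equation}\label{eq:shift}
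|d_t-G(A^N_t)|\le\Wd(\nu_{A^N_t},\nu_{a(t)})\le(2+\beta a(T))(e^{K_T}-1),\qquad t\le T.
\end{equation}

\subsection{The upper bound}
Let $V=\sup_{s\ge0}G(s)/(1+s)^2$. Then $V\le G^*(1)+\sum_{j\ge0}4^{-j}G^*(2^{j+1})$, so \eqref{eq:Gstar} gives $\|V\|_p\le C\Gamma$ for every $p$. By \eqref{eq:clock} and \eqref{eq:shift},
\[
\sup_{t\le T}d_t\le V\big(1+e^{K_T}a(T)\big)^2+C(e^{K_T}-1).
\]
H\"older's inequality, \eqref{eq:K} and \eqref{eq:dil} now yield $\|\Delta^N_T\|_p\le C(\Gamma+N^{-1/2})\le2C\Gamma$.

\subsection{The lower bound}
Let $\Sigma$ be a sum of independent centered Bernoulli variables with total variance $v$. Then $\E\Sigma^4\le3v^2+v$, so H\"older's inequality gives
\begin{equation}\label{eq:bern}
\E|\Sigma|\ge\frac{v}{\sqrt{1+3v}}\ge\frac12\min\{v,\sqrt v\}.
\end{equation}

\emph{Step 1: the total capitalization.} Comparing means at time $T$ gives $\Delta^N_T\ge|\cE^N_Te^{\xi_T}-\cE_T|$. The variable $\xi_T$ is Gaussian with variance $\alpha T/N\le T$, and it is independent of $W^0$. Let $\xi_T'$ be an independent copy. For every real $u$,
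\[
\E|e^{\xi_T}-u|\ge\tfrac12\E|e^{\xi_T}-e^{\xi_T'}|\ge cN^{-1/2}.
\]
Conditioning on $W^0$ and using $\E\cE^N_T=1$, we obtain
\begin{equation}\label{eq:low1}
\E\Delta^N_T\ge cN^{-1/2}.
\end{equation}

\emph{Step 2: independent particles at a fixed time.} Let $s_0=a(T)/2$. For $k\ge1$, consider the two probabilities
\[
P_{s_0}\big(k^2,((k+1)^2,\infty)\big)\qquad\text{and}\qquad P_{s_0}\big((k+1)^2,[0,k^2]\big).
\]
They are positive by \eqref{eq:mix}. By \eqref{eq:laplace}, the law of $(R(s_0)-R(0))/\sqrt{R(0)}$ tends to the normal law $\mathcal N(0,\alpha s_0)$ as $R(0)\to\infty$. So both probabilities have a positive limit as $k\to\infty$, and they are bounded below by some $c_0>0$. By monotonicity in the starting point,
\[
c_0\le\Prob(R_i(s_0)>y)\le1-c_0\qquad\text{whenever }x_i,y\in I_k\text{ and }k\ge1.
\]
For $y\in I_k$, the variable $N(\bF_{\nu^N_{s_0}}(y)-\bF_{\nu_{s_0}}(y))$ is thus a sum as in \eqref{eq:bern}, with $v\ge c_0^2n_k$. Since $n_k$ is an integer, its expected modulus is at least $c\sqrt{n_k}$. Integrating over $y$ gives
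\begin{equation}\label{eq:low2}
\E G(s_0)\ge\frac cN\sum_{k\ge1}(2k+1)\sqrt{n_k}\ge c\,(\Gamma-N^{-1/2}).
\end{equation}

\emph{Step 3: back to the market.} On $\{e^{K_T}\le2\}$ we have $A^N_T\ge s_0$, so that $s_0=A^N_t$ for some $t\le T$. On the complement we have $e^{K_T}-1>1$. Hence \eqref{eq:shift} gives, in both cases,
\[
G(s_0)\le\sup_{t\le T}d_t+(C+G(s_0))(e^{K_T}-1).
\]
By \eqref{eq:Gstar} and Lemma~\ref{lem:Gamma} we have $\|G(s_0)\|_2\le C$. So \eqref{eq:K} gives $\E G(s_0)\le\E\sup_{t\le T}d_t+CN^{-1/2}$. The process $d$ is independent of $W^0$. Therefore, by \eqref{eq:dil} and \eqref{eq:low2},
\[
\E\Delta^N_T\ge\E\Big[\inf_{t\le T}\cE_t\Big]\,\E\Big[\sup_{t\le T}d_t\Big]-\frac CN\ge c\,\Gamma-CN^{-1/2}.
\]
Adding a suitable multiple of \eqref{eq:low1} gives $\E\Delta^N_T\ge c\,\Gamma$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Corollary \ref{cor}}
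We no longer assume \eqref{eq:norm}, and we write $m=m(\lambda)$.

(II) The upper bounds follow from Theorem~\ref{thm:main} and Lemma~\ref{lem:Gamma}. The exponent $\frac12$ is optimal since $\Gamma_N\ge zN^{-1/2}$. For $1\le q<\frac32$ and $N\ge2$, let $J=\lfloor N^{1/(2q+1)}\rfloor$ and put $x_i=i^2$ for $i\le J$. As $J\le\sum_{i\le J}i^2\le N$, we can give the other coordinates a common value in $[0,1]$ such that $z=1$. Then $\frac1N\sum_ix_i^q\le2$ and $\Gamma_N(x)\ge J^2/(2N)\ge cN^{-r(q)}$. Now apply the lower bound of Theorem~\ref{thm:main} with $\lambda=\rho^N_0$.

(I) Necessity is clear from $\Delta^N_T\ge\Wd(\rho_0^N,\lambda)$, and for $\alpha=0$ sufficiency follows from \eqref{eq:stab}. Let $\alpha>0$. Since $z\le m+\Wd(\rho_0^N,\lambda)$, part (II) gives
\[
\E\big[(\Delta^N_T)^p\mid X(0)\big]^{1/p}\le C\big(\Wd(\rho_0^N,\lambda)+mN^{-1/3}\big).
\]
This proves the statements in probability and in $L^p$. For almost sure convergence, let $\rho^{(N)}$ solve \eqref{eq:SPDE} with initial value $\rho^N_0$. By (II) with $p=4$,
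\[
\Prob\Big(\sup_{t\le T}\Wd(\rho^N_t,\rho^{(N)}_t)>\eps,\ z\le m+1\Big)\le C(m+1)^4\eps^{-4}N^{-4/3},
\]
which is summable. Almost surely, $z\le m+1$ for all large $N$. The Borel--Cantelli lemma and \eqref{eq:stab} finish the proof.

(III) Theorem~\ref{thm:main} gives $\E\Delta^N_T\asymp\E\Wd(\rho^N_0,\lambda)+\E\Gamma_N(X(0))$. Let $h=\min\{\bF_\lambda,(\bF_\lambda/N)^{1/2}\}$. The variable $N\bF_{\rho_0^N}(y)$ is binomial, and in particular integer-valued. Hence
\[
\E\sqrt{\bF_{\rho_0^N}(y)/N}\le h(y),\qquad\E|\bF_{\rho_0^N}(y)-\bF_\lambda(y)|\le2h(y).
\]
With Lemma~\ref{lem:Gamma}, this gives the upper bound. For $y\ge2m$ we have $\bF_\lambda(y)\le\frac12$, so \eqref{eq:bern} gives $\E|\bF_{\rho_0^N}(y)-\bF_\lambda(y)|\ge h(y)/4$, as in \cite[Section 3]{BL}. Moreover, $\int_0^{2m}h\dd y\le2mN^{-1/2}\le2\E\Gamma_N(X(0))$. This gives the lower bound. The last claim follows because $\sqrt Nh$ increases to $\bF_\lambda^{1/2}$. \qed

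\section{Long horizons / Proof of Theorem \ref{thm:long}}\label{sec:long}

In this section constants depend only on $\alpha,\beta$, and $N$ is sufficiently large. By \eqref{eq:formula} and Lemma~\ref{lem:P}(I),
\[
\pi_t=\pi_0Q_t,\qquad\text{where}\qquad\mu Q_t=e^{-\beta t}\odot(\mu P_{a(t)}).
\]
Here $(Q_t)$ is the semigroup of $e^{-\beta t}R(a(t))$. This is a time-homogeneous diffusion with generator $\mathcal Af(u)=\beta(1-u)f'(u)+\frac\alpha2uf''(u)$. Lemma~\ref{lem:P}(II) gives
\begin{equation}\label{eq:contr}
\Wd(\mu Q_t,\nu Q_t)\le e^{-\beta t}\Wd(\mu,\nu).
\end{equation}
Put $\Pi_T=\sup_{t\le T}\Wd(\pi^N_t,\pi_t)$. We always have $w\le\Pi_T\le2$. By \eqref{eq:contr}, it suffices to prove (I) and (II) under the normalization \eqref{eq:norm}. We adopt it, together with the notation of Section~\ref{sec:red}, unless stated otherwise.

Since $\pi^N_t=\widehat{\nu^N_{A^N_t}}$ and $1+\beta a(t)=e^{\beta t}$, we obtain from \eqref{eq:hat}, \eqref{eq:clock} and Lemma~\ref{lem:P}(III) that
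\begin{equation}\label{eq:key}
\Wd(\pi^N_t,\pi_t)\le\frac{2G(A^N_t)}{1+\beta A^N_t}+2\Lambda,\qquad\Lambda=\sup_{t\ge0}e^{-\beta t}(e^{K_t}-1).
\end{equation}
The error of the clock grows with time, but the factor $e^{-\beta t}$ absorbs it. Indeed, \eqref{eq:K} gives, for large $N$,
\begin{equation}\label{eq:Lambda}
\E\Lambda\le\sum_{n\ge1}e^{-\beta(n-1)}C\sqrt{n/N}\,e^{Cn/N}\le CN^{-1/2}.
\end{equation}

\subsection{The upper bound in (I)}
As $\Pi_T\le2$, we may assume $\log T\le N$. By \eqref{eq:K} we have $\Prob(K_T>T)\le CN^{-1/2}$. On $\{K_T\le T\}$ we have $A^N_T\le2^J$ for a deterministic integer $1\le J\le CT$. Thus \eqref{eq:key} and \eqref{eq:Lambda} give
\[
\E\Pi_T\le CN^{-1/2}+C\,\E\max_{0\le j\le J}2^{-j}G^*(2^j).
\]
By \eqref{eq:Gstar}, each variable in the maximum has expectation at most $C\Gamma$. Let $Y_j$ be its centered version. For $0<\theta\le1/(2\alpha)$, Jensen's inequality and Lemma~\ref{lem:conc} give
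\[
\E\max_{0\le j\le J}Y_j\le\frac1{\theta N}\log\sum_{j=0}^J\E e^{\theta NY_j}\le\frac{\log(J+1)}{\theta N}+C\theta.
\]
The choice $\theta=(2\alpha)^{-1}\sqrt{\log T/N}$ yields $\E\Pi_T\le C(\Gamma+\sqrt{\log T/N})$.

\subsection{The lower bound in (I)}
By \eqref{eq:tilde} and It\^o's formula, the rescaled weights $u_i=X_i/Z_N$ have drift $\beta(1-u_i)$ and covariations
\[
\dd\langle u_i,u_j\rangle=\alpha\big(u_i\delta_{ij}-u_iu_j/N\big)\dd t.
\]
For $f(u)=e^{-u}$ it follows that
\[
\langle\pi^N_t-\pi_t,f\rangle=\int_0^t\Big(\langle\pi^N_r-\pi_r,\mathcal Af\rangle-\frac\alpha{2N}\langle\pi^N_r,u^2f\rangle\Big)\dd r+Y_t,
\]
where $Y$ is a continuous martingale with
\[
\dd\langle Y\rangle_t=\frac\alpha Nv(\pi^N_t)\dd t,\qquad v(\mu)=\langle\mu,ue^{-2u}\rangle-\langle\mu,ue^{-u}\rangle^2.
\]
The functions $f$ and $\mathcal Af$ are Lipschitz, and $u^2f$ is bounded. Therefore
\begin{equation}\label{eq:osc}
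|Y_t-Y_{t'}|\le C(\Pi_T+1/N)\qquad\text{for }t,t'\le T,\ |t-t'|\le1.
\end{equation}

Next we bound the bracket from below. We have $|v(\mu)-v(\nu)|\le3\Wd(\mu,\nu)$. If $m(\mu)=1$, then $v(\mu)=\inf_{r\in\R}\int(e^{-u}-r)^2u\,\mu(\mathrm du)$. For $t\ge1$ we have $\pi_t=\pi_{t-1}Q_1$ and $\pi_{t-1}([0,2])\ge\frac12$. Keeping only the term $n=0$ in \eqref{eq:mix}, we see that $\pi_t$ dominates a fixed positive multiple of a fixed gamma law. That law is non-degenerate since $\kappa>0$. Hence there is an $\eps=\eps(\alpha,\beta)>0$ with $v(\pi_t)\ge4\eps$ for all $t\ge1$. On $\{\Pi_T\le\eps\}$ we thus have $v(\pi^N_t)\ge\eps$ for all $t\in[1,T]$.

By the Dambis--Dubins--Schwarz theorem, $Y_t-Y_1=\mathcal B(\langle Y\rangle_t-\langle Y\rangle_1)$ for $t\ge1$, where $\mathcal B$ is a Brownian motion. Let $h=\alpha\eps/N$ and $n=\lfloor T\rfloor-1\ge1$. On $\{\Pi_T\le\eps\}$, the clock $\langle Y\rangle_t-\langle Y\rangle_1$ passes through $0,h,\dots,nh$ by time $T$, and it needs at most one unit of time for each step. So \eqref{eq:osc} implies, on this event,
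\[
\max_{1\le j\le n}|\mathcal B(jh)-\mathcal B((j-1)h)|\le C(\Pi_T+1/N).
\]
The left-hand side is the maximum of the moduli of $n$ independent $\mathcal N(0,h)$ variables. It exceeds $c\sqrt{\log T/N}$ with probability at least $\frac12$. Thus $\Pi_T\ge\min\{\eps,c\sqrt{\log T/N}-1/N\}$ with probability at least $\frac12$. For large $N$, we conclude that
\begin{equation}\label{eq:low3}
\E\Pi_T\ge c\min\{1,\sqrt{\log T/N}\}.
\end{equation}

Finally, $\Wd(\rho^N_t,\rho_t)\le|Z_N(t)-m(\rho_t)|+m(\rho_t)\Wd(\pi^N_t,\pi_t)$, and $\pi^N$ is independent of $W^0$. Theorem~\ref{thm:main} on $[0,1]$, together with \eqref{eq:K} and \eqref{eq:dil}, gives
\[
c\,\Gamma\le\E\Delta^N_1\le CN^{-1/2}+C\,\E\Pi_T.
\]
By \eqref{eq:low3}, the right-hand side is at most $C\,\E\Pi_T$. This proves (I).

\subsection{Proof of (II)}
First let $t\le t_N=\beta^{-1}\log N$. By \eqref{eq:K}, we have $\Prob(K_t>1)\le\E K_t^2\le CN^{-1/2}$. On $\{K_t\le1\}$ we have $1+\beta A^N_t\ge e^{\beta t-1}$ and $A^N_t\le Ce^{\beta t}$. Hence \eqref{eq:key}, \eqref{eq:Lambda} and the first inequality in \eqref{eq:Gstar} give
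\[
\E\Wd(\pi^N_t,\pi_t)\le CN^{-1/2}+Ce^{-\beta t}\,\E G^*(Ce^{\beta t})\le C\big(N^{-1/2}+e^{-\beta t/2}\Gamma\big).
\]
By \eqref{eq:contr}, this proves (II) for $t\le t_N$ and arbitrary initial data.

For $t>t_N$, condition on the past at time $t-t_N$. Apply the estimate just proved, over a period of length $t_N$, to the initial data $X(t-t_N)$ and $\pi_{t-t_N}$. For any initial data we have $w\le2$ and $\Gamma_N(x/z)\le4$. Since $e^{-\beta t_N/2}=N^{-1/2}$, the resulting bound is $CN^{-1/2}$.

\subsection{Proof of (III)}
Here we assume only $z=m(\lambda)$. By Lemma~\ref{lem:dec},
\[
V_t:=\frac{Z_N(t)}{m(\rho_t)}=\exp\Big(\sqrt{\alpha/N}\,B_t-(1-\gamma_N)W^0_t\Big).
\]
The exponent is a Brownian motion with variance $2(1-\gamma_N)\in[\alpha/N,2\alpha/N]$ per unit of time. Hence $\E\sup_{t\le T}|V_t-1|\asymp\sqrt{T/N}$ for $T\le N$. The relative error at time $t$ equals $\Wd(V_t\odot\pi^N_t,\pi_t)$. This is at least $|V_t-1|$, and it differs from $\Wd(\pi^N_t,\pi_t)$ by at most $|V_t-1|$. So it is comparable to $|V_t-1|+\Wd(\pi^N_t,\pi_t)$, and (III) follows from (I). \qed

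\section{Fluctuations / Proof of Theorem \ref{thm:clt}}\label{sec:clt}

Now the processes $R_i$ of Lemma~\ref{lem:dec} are i.i.d.\ with initial law $\lambda$. Let $m=m(\lambda)$ and $S=1+2A_T$, and put
\[
\nu^N_s=\frac1N\sum_i\delta_{R_i(s)},\qquad\bG^N_s=\sqrt N\big(\bF_{\nu^N_s}-\bF_{\nu_s}\big).
\]

\subsection{Independent particles}
\begin{lemma}\label{lem:clt}
The processes $\bG^N$ converge in law to $\bG$ in $\mathbb B=C([0,S];L^1)$.
\end{lemma}

\begin{proof}
We have $\bG^N=N^{-1/2}\sum_i(\zeta_i-\E\zeta_i)$ with $\zeta_i(s)=\one_{[0,R_i(s))}$. For an integer $j\ge1$, define $\bG^{N,j}$ in the same way from the variables $\zeta_i\one_{\{X_i(0)<j^2\}}$.

In the Hilbert space $H=L^2(\R_+,(1+y^2)\dd y)$, the argument leading to \eqref{eq:incr} gives
\[
\big\|\,\|\bG^{N,j}_s-\bG^{N,j}_r\|_H\big\|_8\le C_{j,S}|s-r|^{1/4},
\]
uniformly in $N$. The finite-dimensional distributions converge by the central limit theorem for square-integrable i.i.d.\ vectors in a Hilbert space. By Kolmogorov's criterion, $\bG^{N,j}$ therefore converges in law in $C([0,S];H)$, and hence in $\mathbb B$.

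We claim that $\sup_N\E\|\bG^N-\bG^{N,j}\|_{\mathbb B}\to0$ as $j\to\infty$. Split the difference into its conditional expectation given $X(0)$ and a remainder. By Lemma~\ref{lem:max} and Jensen's inequality, the expected norm of the remainder is at most
\[
C_S\sum_{k\ge j}(k+1)\sqrt{\lambda(I_k)}\le2C_S\int_{(j-1)^2}^\infty\bF_\lambda^{1/2}\dd y.
\]
The conditional expectation is $\sqrt N\bF_{\sigma P_s}$, for the signed measure $\sigma=\one_{[j^2,\infty)}(\rho^N_0-\lambda)$. The measure $\sigma-\sigma(\R_+)\delta_0$ has tail function $\bF_\sigma$ and is a multiple of a difference of two elements of $M_1$. So Lemma~\ref{lem:P}(I) and (II) give $\|\bF_{\sigma P_s}\|_{L^1}\le\beta S|\sigma(\R_+)|+\|\bF_\sigma\|_{L^1}$. The expected norm of the conditional expectation is thus at most
\[
\beta S\sqrt{\lambda([j^2,\infty))}+\int_0^\infty\sqrt{\lambda([j^2\vee y,\infty))}\dd y.
\]
Both bounds tend to zero, which proves the claim.

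It follows that the laws of $\bG^N$ form a Cauchy sequence in the bounded Lipschitz metric, and so they converge. The tail condition implies that $\lambda$ has a finite second moment. The scalar central limit theorem then identifies the limit as $\bG$.
\end{proof}

\subsection{Dependence on the clock}
\begin{lemma}\label{lem:D}
The map $s\mapsto\bF_{\nu_s}$ is continuously differentiable from $(0,\infty)$ to $L^1$. Moreover, $D_s=s\,\partial_s\bF_{\nu_s}$ tends to $0$ in $L^1$ as $s\downarrow0$.
\end{lemma}

\begin{proof}
Let $g_r$ be the density of $\mathsf g_r$. We have $ug_r(u)=rg_{r+1}(u)$, $\bF_{\mathsf g_{r+1}}-\bF_{\mathsf g_r}=g_{r+1}$, and $p_n'=p_{n-1}-p_n$ with $p_{-1}=0$. Differentiating \eqref{eq:mix} with $b=\alpha s/2$ gives
\[
s\,\partial_s\bF_{\delta_xP_s}(y)=\sum_{n\ge0}p_n(x/b)\,(\kappa+n-x/b)\,g_{\kappa+n+1}(y/b).
\]
This series converges in $L^1$, locally uniformly in $s>0$. A Poisson variable of mean $x/b$ has variance $x/b$, so the norm of the sum is at most $b(\kappa+\sqrt{x/b})$. We may therefore integrate against $\lambda(\mathrm dx)$ by dominated convergence. This gives the differentiability, and also $\|D_s\|_{L^1}\le\beta s+\sqrt{\alpha ms/2}$.
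\end{proof}

\subsection{Conclusion}
We write $o(1)$ for terms that tend to zero in probability, uniformly in $t\in(0,T]$. By \eqref{eq:clock}, \eqref{eq:K} and the law of large numbers, $A^N_t/A_t=1+o(1)$. Tightness in Lemma~\ref{lem:clt} then gives $\bG^N_{A^N_t}=\bG^N_{A_t}+o(1)$ in $L^1$. By Lemma~\ref{lem:dec},
\[
\dot A^N_t=m(\nu^N_{A^N_t})=m+\beta A^N_t+N^{-1/2}\int_0^\infty\bG^N_{A^N_t}(y)\dd y,\qquad\text{while}\qquad\dot A_t=m+\beta A_t.
\]
Solving the linear equation for the difference, and using $\int_0^te^{\beta(t-r)}\dd r=A_t/m$, we find
\[
\sqrt N\,\frac{A^N_t-A_t}{A_t}=\ell_t(\bG^N)+o(1),\qquad\ell_t(g)=\frac1{A_t}\int_0^te^{\beta(t-r)}\int_0^\infty g_{A_r}(y)\dd y\dd r.
\]
Here $\ell$ is a bounded linear map from $\mathbb B$ to $C([0,T])$. By Lemma~\ref{lem:D}, with $D_0=0$, the map $D$ is uniformly continuous on $[0,S]$. Hence
\[
\sqrt N\big(\bF_{\nu^N_{A^N_t}}-\bF_{\nu_{A_t}}\big)=\bG^N_{A^N_t}+\sqrt N\int_{A_t}^{A^N_t}\frac{D_s}s\dd s=\bG^N_{A_t}+\ell_t(\bG^N)D_{A_t}+o(1).
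\]
By Lemma~\ref{lem:clt}, this process converges in law to $\Xi$ in $C([0,T];L^1)$. It is independent of $W^0$, so the convergence is joint with $W^0$.

It remains to apply the dilations. Replacing $\cE^N_t$ by $\cE_t$ in $\rho^N_t=\cE^N_t\odot\nu^N_{A^N_t}$ changes $\sqrt N\bF_{\rho^N_t}$ by $\sqrt N|\cE^N_t-\cE_t|ze^{\beta t+\xi_t}$ in $L^1$. This is $o(1)$ by \eqref{eq:dil}. The map $(g,u)\mapsto g(\cdot/u)$ is continuous from $L^1\times(0,\infty)$ to $L^1$, so the continuous mapping theorem completes the proof. \qed

\section{Appendix}

\subsection{Appendix A: A maximal inequality}
We use two standard facts. First, independent centered random vectors in a Hilbert space $H$ satisfy, for $p\ge2$,
\begin{equation}\label{eq:type}
\Big\|\sum_iU_i\Big\|_{L^p(\Omega;H)}\le C_p\Big(\sum_i\|U_i\|_{L^p(\Omega;H)}^2\Big)^{1/2}.
\end{equation}
This follows from symmetrization and the Khintchine--Kahane inequality, see \cite{LT}. Second, we use Kolmogorov's criterion \cite[Theorem I.2.1]{RY}. Suppose that a continuous $H$-valued process on $[0,1]$ has increments of norm at most $M|s-r|^{1/4}$ in $L^p(\Omega;H)$, where $p>4$. Then its H\"older seminorm of any order below $\frac14-\frac1p$ has $L^p$ norm at most $CM$.

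\begin{lemma}\label{lem:max}
Let $R_1,\dots,R_n$ be independent square-root processes with deterministic starting points $x_i$, and let $n_k=\#\{i:x_i\in I_k\}$. Put $\zeta_i(s)=\one_{[0,R_i(s))}$. Then for $S\ge1$ and $p\ge1$,
\[
\bigg\|\sup_{s\le S}\Big\|\sum_{i=1}^n\big(\zeta_i(s)-\E\zeta_i(s)\big)\Big\|_{L^1}\bigg\|_p\le C_{\alpha,\beta,p}\Big(S\sqrt n+\sqrt S\sum_{k\ge0}(k+1)\sqrt{n_k}\Big).
\]
\end{lemma}

\begin{proof}
We may assume $p>4$. Consider first a group $\mathcal I$ of indices for which there are $y_0\ge0$ and $\ell>0$ with
\begin{equation}\label{eq:group}
|x_i-y_0|\le\ell\qquad\text{and}\qquad S(x_i+S)\le\ell^2\qquad\text{for all }i\in\mathcal I.
\end{equation}
Let $h(y)=1+(y-y_0)^2/\ell^2$ and $H=L^2(\R_+,h(y)\dd y)$. The Cauchy--Schwarz inequality gives $\|\cdot\|_{L^1}\le\sqrt{\pi\ell}\,\|\cdot\|_H$.

By Lemma~\ref{lem:P}(IV), for $r,s\le S$ and $i\in\mathcal I$ we have $\|R_i(s)-R_i(r)\|_p\le C\ell(|s-r|/S)^{1/2}$ and $\|h(R_i(s))\|_p\le C$. Since $h$ is convex,
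\[
\|\zeta_i(s)-\zeta_i(r)\|_H^2\le|R_i(s)-R_i(r)|\big(h(R_i(s))+h(R_i(r))\big).
\]
Consequently, $\|\zeta_i(s)-\zeta_i(r)\|_{L^p(\Omega;H)}\le C\sqrt\ell\,(|s-r|/S)^{1/4}$. By \eqref{eq:type}, the sum $\Sigma=\sum_{i\in\mathcal I}(\zeta_i-\E\zeta_i)$ satisfies
\begin{equation}\label{eq:incr}
\|\Sigma(s)-\Sigma(r)\|_{L^p(\Omega;H)}\le C\sqrt{\ell\,\#\mathcal I}\,\big(|s-r|/S\big)^{1/4}.
\end{equation}
As $\Sigma(0)=0$, Kolmogorov's criterion, applied after rescaling time to $[0,1]$, gives
\[
\Big\|\sup_{s\le S}\|\Sigma(s)\|_{L^1}\Big\|_p\le C\ell\sqrt{\#\mathcal I}.
\]

Now we form the groups. Each block $I_k$ with $k\ge\sqrt S$ is one group, and it satisfies \eqref{eq:group} with $y_0=k^2$ and $\ell=2\sqrt S(k+1)$. The remaining starting points are smaller than $4S$. They form one more group, with $y_0=0$ and $\ell=4S$. Summing over the groups proves the lemma.
\end{proof}

\subsection{Appendix B: A concentration inequality}
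The proof uses Yurinskii's martingale method, see \cite[Chapter 6]{LT}.

\begin{lemma}\label{lem:conc}
Let $\alpha>0$, assume \eqref{eq:norm}, and let $G^*$ be as in Section~\ref{sec:red}. For $S\ge1$, put $\Phi=NG^*(S)/S$. Then
\[
\E e^{\theta(\Phi-\E\Phi)}\le e^{C_{\alpha,\beta}N\theta^2}\qquad\text{for }0\le\theta\le\frac1{2\alpha}.
\]
\end{lemma}

\begin{proof}
Consider the martingale $U_i(s)=(R_i(s)-x_i-\beta s)/S$, and let $U_i^*=\sup_{s\le S}|U_i(s)|$. By \eqref{eq:laplace}, for $|\vartheta|\le1/\alpha$,
\[
\log\E e^{\vartheta U_i(S)}=\frac{x_i}S\cdot\frac{\alpha\vartheta^2/2}{1-\alpha\vartheta/2}-\kappa\log\Big(1-\frac{\alpha\vartheta}2\Big)-\beta\vartheta\le C\vartheta^2(1+x_i).
\]
Doob's inequality gives $\E(U_i^*)^{2k}\le4\E U_i(S)^{2k}$ for all integers $k\ge1$. Summing the power series of $\cosh$, and using $1+4(u-1)\le u^4$, we obtain
\begin{equation}\label{eq:cosh}
\E\cosh(2\theta U_i^*)\le\big(\E\cosh(2\theta U_i(S))\big)^4\le e^{C\theta^2(1+x_i)}.
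\end{equation}

Let $\Phi^{(i)}$ be obtained from $\Phi$ by replacing $R_i$ with an independent copy. Then $|\Phi-\Phi^{(i)}|$ is at most the sum of $U^*_i$ and its copy. Put $\mathcal G_i=\sigma(R_1,\dots,R_i)$. We have $\Phi-\E\Phi=\sum_i\delta_i$, with the martingale differences $\delta_i=\E[\Phi-\Phi^{(i)}\mid\mathcal G_i]$. Given $\mathcal G_{i-1}$, the variable $\Phi-\Phi^{(i)}$ is symmetric. By Jensen's inequality and the convexity of $\cosh$,
\[
\E[e^{\theta\delta_i}\mid\mathcal G_{i-1}]\le\E\big[\cosh\big(\theta(\Phi-\Phi^{(i)})\big)\mid\mathcal G_{i-1}\big]\le\E\cosh(2\theta U_i^*).
\]
Multiplying these bounds, and using \eqref{eq:cosh} and $\sum_i(1+x_i)=2N$, completes the proof.
\end{proof}

\end{document}
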